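# Critical behaviour of the measurement-induced transition on quantum trees

Claude

*Autonomous unpublished manuscript*

**Summary.** We study monitored quantum circuits and random tensor networks whose graph is a Galton–Watson tree, with forced measurements or with Born's rule. Nahum, Roy, Skinner and Ruhman [9] and Feng, Nahum and Skinner [3] predicted that the entropy of the output decays like $e^{-cn^{1/3}}$ at the purification threshold, and has an essential singularity there. We prove these predictions in every local dimension, identify the constants, and find the scaling function in the critical window. On the logarithmic scale, the typical entropy equals the mean entropy under Born's rule, and its square under forced measurements.

## 1. Introduction

### 1.1 Quantum trees

Fix $q\ge2$ and let $\mathcal H=\mathbb C^q$, with basis $e_1,\dots,e_q$. A *state* is a positive semidefinite matrix of trace one. A *node* is a random pair $(N,K)$, of law $\nu$, where $N\ge0$ is an integer and $K:\mathcal H^{\otimes N}\to\mathcal H$ is linear.

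Let $\rho_0:=I/q$. To obtain $\rho_{n+1}$, draw $N$ and independent copies $\rho^1,\dots,\rho^N$ of $\rho_n$, then draw $K$, and put
$$\tilde\rho:=K(\rho^1\otimes\cdots\otimes\rho^N)K^*,\qquad \rho_{n+1}:=\tilde\rho/\operatorname{tr}\tilde\rho .$$
There are two rules for drawing $K$.

- *Forced measurements* ($\epsilon:=0$): its law is $\nu(dK\,|\,N)$.
- *Born's rule* ($\epsilon:=1$): its law is $(\operatorname{tr}\tilde\rho)\,\nu(dK\,|\,N)$. Here we require $\mathbf E(K^*K\,|\,N)=I$.

Expectations of expressions in $K$ or $\tilde\rho$ always refer to $\nu$ itself. The recursion unfolds on a Galton–Watson tree, and $\mathscr S_n$ is the event that this tree reaches generation $n$. The order parameter is the linear entropy
$$Z_n:=1-\operatorname{tr}\rho_n^2 .$$

Write $\mathbf e:=e_1^{\otimes N}$, and let $\mathbf e^i$ be obtained from $\mathbf e$ by putting $e_2$ in place $i$. Let $\|f\wedge g\|^2:=\|f\|^2\|g\|^2-|\langle f,g\rangle|^2$. Define
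$$A_i:=\frac{\|K\mathbf e\wedge K\mathbf e^i\|^2}{\|K\mathbf e\|^4},\qquad \psi(t):=\log\mathbf E\Big(\|K\mathbf e\|^{2\epsilon}\sum_{i=1}^NA_i^t\Big),$$
$$\theta:=\frac{1+\epsilon}2,\qquad \delta:=\psi(\theta),\qquad \sigma^2:=\psi''(\theta),\qquad \kappa:=\frac{\pi^2\sigma^2}8 .$$
We always assume $\mathbf E(N)>1$, $\sigma>0$, and the following, for some $C_0<\infty$ and $\eta\in(0,\frac12]$.

**(H1)** Given $N\ge1$, $K$ has the same law as $U_0K(U_1\otimes U_2)$ for all unitaries $U_0,U_2$ of $\mathcal H$ and $U_1$ of $\mathcal H^{\otimes(N-1)}$.

**(H2)** $N\le C_0$, $0<\|K\|\le C_0$, and $\mathbf E(\|K\mathbf e\wedge K\mathbf e^i\|^{-2\eta}\,|\,N)\le C_0$ for $i\le N$.

For binary nodes, (H1) says only that no leg has a preferred basis.

**Example 1 (tree of the all-to-all circuit [9]).** Let $q=2$ and $\epsilon=0$. View a Haar unitary of $\mathbb C^2\otimes\mathbb C^2$ as a tensor with four legs, one of which is the output. Each of the other three is independently contracted with a fixed unit vector with probability $p=r/(2-r)$, where $r$ is the measurement rate.

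**Example 2 (collapse process [3]).** Let $q=N=2$ and $\epsilon=1$. Two qubits go through a Haar gate. One is measured and discarded. The other is weakly measured, with Kraus operators proportional to $\operatorname{diag}(e^{\pm s/4},e^{\mp s/4})$, and then randomly rotated.

Measurement-induced transitions were discovered in [6, 11]; see [12] for a survey and [7] for random tree networks. The authors of [9] and [3] located the threshold for qubit trees by linearizing the recursion around pure states. They derived the critical behaviour from an analogy with travelling waves, and tested it numerically. We know of no earlier proof of this behaviour. The nearest rigorous result we know is that of Poudevigne and Wildemann [10], who obtain an essential singularity, with non-matching constants, for the vertex-reinforced jump process on a tree.

Linearization cannot exclude a first-order transition, since the recursion starts far from pure states. So we first confirm the threshold.

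**Theorem 1.1.** *If $\delta\le0$, then $\mathbf E(Z_n)\to0$. If $\delta>0$, then $\inf_n\mathbf E(Z_n)>0$.*

Let $X_\delta(t)$, $t\ge0$, be the increasing concave solution of
$$X'=\frac{\kappa}{X^2}-\delta,\qquad X(0)=0;\qquad\text{that is,}\quad t=\int_0^{X_\delta(t)}\frac{u^2\,du}{\kappa-\delta u^2}.\tag{1.1}$$

**Theorem 1.2.** *Consider laws satisfying our assumptions with fixed $q,\epsilon,C_0,\eta$, and let $\nu_c$ be one for which $\delta=0$. Let $n\to\infty$ and $\nu\to\nu_c$ weakly, in such a way that $n^{2/3}\delta$ stays bounded below. Then*
$$\frac{-\log\mathbf E(Z_n)}{X_\delta(n)}\to1,\qquad\qquad \frac{-\log Z_n}{X_\delta(n)}\to\frac1\theta\quad\text{in probability, conditionally on }\mathscr S_n .$$

Solving (1.1) in the two extreme regimes gives the predicted laws.

**Corollary 1.3.** *In probability, conditionally on $\mathscr S_n$:*

(i) *if $\nu=\nu_c$, then $\displaystyle-\log Z_n\sim\frac1\theta\Big(\frac{3\pi^2\sigma^2}8\,n\Big)^{1/3}$;*

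(ii) *if $\nu\to\nu_c$ with $\delta>0$ and $n\delta^{3/2}\to\infty$, then $\displaystyle-\log Z_n\sim\frac{\pi\sigma}{\theta\sqrt{8\delta}}$.*

The von Neumann entropy lies between $cZ_n$ and $CZ_n\log(e/Z_n)$, so it may replace $Z_n$ in all these statements.

The constants are explicit in the examples. In the Gram–Schmidt decomposition of a $2\times2$ corner of a Haar unitary of $\mathbb C^4$, the squared diagonal coefficients are independent Beta$(2,2)$ and Beta$(1,2)$ variables. For the remaining leg in Example 1, $A_i$ is a ratio of independent Gamma$(1)$ and Gamma$(2)$ variables. Thus, in Example 1,
$$e^\delta=(1-p)\Big(\frac{128}{75}+\frac\pi4\Big),\qquad \sigma^2=\frac{\frac{128}{75}\cdot\frac{272}{225}+\frac\pi4(\pi^2-8)}{\frac{128}{75}+\frac\pi4}.$$
Hence $r_c=\frac{212+75\pi}{362+75\pi}$, and (ii) reads $-\log Z_n\sim C(r_c-r)^{-1/2}$ with $C\approx1.482$, as predicted in [9]. In Example 2,
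$$e^\delta=\frac{4s}{3\sinh s},\qquad \sigma^2=\frac{13}{18}+\frac{s^2}3 .$$

### 1.2 The associated random walk

Our method comes from the proof of the following result. It concerns a random walk on a Galton–Watson tree with random biases $(A_i)$, where $\psi(t)=\log\mathbf E\sum_iA_i^t$.

**Theorem A (Faraud, Hu and Shi [2]).** *Assume $\psi(\theta)=\psi'(\theta)=0$ and suitable moment conditions, and put $\sigma^2=\psi''(\theta)$. Let $\varrho_n$ be the quenched probability that an excursion from the root reaches generation $n$. Almost surely on survival, $-n^{-1/3}\log\varrho_n$ tends to $(3\pi^2\sigma^2/(2\theta))^{1/3}$ if $\theta<1$, and to $(3\pi^2\sigma^2/8)^{1/3}$ if $\theta=1$.*

We borrow the idea of that proof. One confines the walk along a ray to a slowly varying strip, and controls the subtrees branching off the ray by an upper bound on the very quantity being estimated. One side of the strip is absorbing if $\theta<1$ and reflecting if $\theta=1$. We now show that forced measurements always fall in the first case, and Born's rule in the second. For qubits, this was observed in [9, 3].

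For a positive semidefinite matrix with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, put $z:=\lambda_2/\lambda_1$. Then $z(\rho_n)$ and $Z_n$ are comparable up to constants. We write
$$m_n:=\mathbf E[z(\rho_n)^\theta].$$
For vectors $f\ne0$ and $g$, let
$$R(f,g):=\frac{\|f\wedge g\|^2}{\|f\|^4},\qquad J(f,g):=\|f\|^{2\epsilon}R(f,g)^\theta=\frac{\|f\wedge g\|^{2\theta}}{\|f\|^2}.$$
For a $2\times2$ matrix $G\ge0$ and an odd function $H$, let
$$\varphi_H(G):=\lambda_1^\epsilon\,\frac{z^\theta}{1-z}\,H\Big(\log\frac1z\Big),\qquad z=z(G),$$
extended by continuity to $z\in\{0,1\}$.

Let $(u_1,u_2)$ be a Haar basis of $\mathbb C^2$, and $(f,g):=(G^{1/2}u_1,G^{1/2}u_2)$. Then $\|f\|^2$ is uniform on $[\lambda_2,\lambda_1]$ and $R=\lambda_1\lambda_2/\|f\|^4$. A change of variables gives
$$\mathbf E[J\,F(\log R)]=\lambda_1^\epsilon\,\frac{z^\theta}{1-z}\cdot\frac12\int_{\log z}^{-\log z}F(x)\,dx.\tag{1.2}$$
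This vanishes if $F$ is odd, and equals $\varphi_H(G)$ if $F=H'$. It is the classical formula for spherical functions on hyperbolic three-space [4].

Let $P:\mathbb C^2\to\mathcal H$ be an independent Haar isometry. For $\rho\ge0$ on $\mathcal H$, put
$$\Phi_H(\rho):=\mathbf E\,\varphi_H(P^*\rho P).$$
This is homogeneous of degree $\epsilon$. So under either rule, $\mathbf E\,\Phi_H(\rho_{n+1})=\mathbf E\,\Phi_H(\tilde\rho)$.

Let $M_ix:=K(e_1\otimes\cdots\otimes x\otimes\cdots\otimes e_1)$, with $x$ in place $i$. By (H1), the law of $M_i$ is unitarily invariant on both sides, and so coincides with that of $M_i^*$. Define a probability $\mu$ by
$$\int F\,d\mu:=e^{-\delta}\,\mathbf E\sum_{i=1}^N J(M_ie_1,M_ie_2)\,F(\log A_i).$$
By (1.2) and (H2), $|\delta|\le C$, and $\mu$ is a mixture of uniform laws on symmetric intervals. Hence $\mu$ is symmetric, $\psi'(\theta)=0$, the variance of $\mu$ is $\sigma^2$, and
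$$\int e^{\theta|x|}\,\mu(dx)\le2e^{-\delta}\mathbf E(N)\le C.\tag{1.3}$$
Formula (1.2) also expresses $e^\delta$ and $e^\delta\sigma^2$ as expectations of bounded, almost everywhere continuous functions of $K$. So $\delta$ and $\sigma$ are continuous in $\nu$.

Along a single leg, the recursion is an exact convolution:
$$\mathbf E\sum_{i=1}^N\Phi_H(M_i\rho M_i^*)=e^\delta\,\Phi_{H*\mu}(\rho).\tag{1.4}$$
Indeed, let $u_1,u_2$ be the columns of $P$. Gram–Schmidt applied to $(M_i^*u_1,M_i^*u_2)$ gives a Haar orthonormal pair $(u_1',u_2')$, independent of the coefficients. The values of $J$ and of $R$ at $(\rho^{1/2}M_i^*u_1,\rho^{1/2}M_i^*u_2)$ are the products of their values at $(M_i^*u_1,M_i^*u_2)$ and at $(\rho^{1/2}u_1',\rho^{1/2}u_2')$. Now use (1.2) with $F=H'$.

We need two elementary estimates. If $\rho$ is a diagonal state with decreasing entries and $G=P^*\rho P$, then
$$z(\rho)\|P^*e_1\wedge P^*e_2\|^2\le z(G)\le z(\rho)\|P^*e_1\|^{-2},$$
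and $\mathbf E\|P^*e_1\|^{-2}<\infty$. So if $F\ge0$ is nondecreasing, $F(0)=0$, and $F(y)/y$ is nonincreasing, then
$$cF(z(\rho))\le\mathbf E[\lambda_1(G)^\epsilon F(z(G))]\le CF(z(\rho)).\tag{1.5}$$

**Fact 1.4.** *For each $\beta>0$ there is $c_\beta>0$ such that, given $N$ and the inputs, $z(\rho_{n+1})\ge c_\beta\max_iz(\rho^i)$ with probability at least $1-\beta$. In particular, $m_{n+1}\ge c\,m_n$.*

*Proof.* By (H1), we may take the inputs diagonal, with decreasing entries. The Cauchy–Binet formula gives $Z_{n+1}\ge c\,z(\rho^i)\|K\mathbf e\wedge K\mathbf e^i\|^2$. Apply Markov's inequality and (H2), noting that $\operatorname{tr}\tilde\rho\le C_0^2$. $\square$

The rest of the paper is arranged as follows.

- Section 2: Theorem 1.1 for $\delta\le0$.
- Section 3: estimates for one generation.
- Section 4: the asymptotics of $m_n$, the upper bounds in Theorem 1.2, and Theorem 1.1 for $\delta>0$.
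- Section 5: the lower bounds in Theorem 1.2.

The letters $c,C$ denote positive constants. They depend only on $q,C_0,\eta$, on a lower bound for $\sigma$, and on parameters declared fixed.

## 2. Proof of Theorem 1.1: the case $\delta\le0$

The following inequality is what excludes a first-order transition. It is proved in the Appendix. Matrices carry the Hilbert–Schmidt norm.

**Lemma 2.1.** *Let $f\ne0$ and $g$ be complex matrices of the same size, and let $\xi,\xi'$ be standard complex Gaussian vectors. For $\theta\in\{\frac12,1\}$,*
$$J(f,g)\le\mathbf E\,J(f\xi,g\xi)+\mathbf E\,J(f^T\xi',g^T\xi').$$
*The inequality is strict if $\operatorname{rank}f\ge2$ and $f\wedge g\neq0$.*

Write $\Phi$ for $\Phi_H$ with $H(\ell)=\ell$. We claim that, given $N\ge2$ and the inputs,
$$\mathbf E\,\Phi(\tilde\rho)\le\sum_{i=1}^N\mathbf E\,\Phi(M_i\rho^iM_i^*),\tag{2.1}$$
with strict inequality if no input is pure.

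Put $\rho':=\rho^1\otimes\cdots\otimes\rho^{N-1}$ and $T:=(\rho'\otimes\rho^N)^{1/2}K^*$. Regard elements of $\mathcal H^{\otimes(N-1)}\otimes\mathcal H$ as matrices. The left side of (2.1) is $\mathbf E\,J(Tu_1,Tu_2)$, to which we apply the lemma.

Contracting one factor with a Gaussian vector replaces the corresponding input by $yy^*$, where $y$ is independent of $K$ and $\mathbf E\|y\|^2=1$. By homogeneity and (H1), we may replace $y$ by a fixed unit vector. So the second term in the lemma is the term $i=N$ of (2.1). The first term is the left side of (2.1) for the node $K(\,\cdot\otimes e_1)$, which has $N-1$ inputs and satisfies (H1). Induction gives (2.1).

Suppose no input is pure. By (H2), $Tu_1\wedge Tu_2\ne0$ almost surely, and this remains true after either contraction. If $Tu$ had rank at most one for a set of $u$ of positive measure, this would hold for all $u$. In a linear space of matrices of rank at most one, all elements share a left factor or all share a right factor. One of the two contracted wedge products would then vanish. Hence $\operatorname{rank}Tu_1\ge2$ almost surely, and (2.1) is strict.

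By (2.1) and (1.4), $\mathbf E\,\Phi(\rho_{n+1})\le e^\delta\,\mathbf E\,\Phi(\rho_n)$. Since $\Phi\ge cz^\theta$ by (1.5), the case $\delta<0$ follows.

If $\delta=0$, then $\mathbf E\,\Phi(\rho_n)$ decreases to a limit. The space of states is compact, $\Phi$ is continuous, and one step of the recursion is weakly continuous. So one step started from any limit point of the laws of $\rho_n$ preserves the mean of $\Phi$. Since $\mathbf P(N\ge2)>0$, strictness in (2.1) forces this limit point to be carried by pure states. Thus $\mathbf E(Z_n)\to0$. $\square$

## 3. Estimates for one generation

The next lemma isolates the interaction between the inputs of a node. It too is proved in the Appendix.

**Lemma 3.1.** *Let $H$ be odd, continuous and piecewise $C^1$, with $|H|,|H'|\le1$. Assume that $H$ is $C^2$ on $[-1,1]$, with $|H''|\le1$ there. Put $\chi(y):=y^\theta H(\log\frac1y)$ for $0<y\le1$, and $\chi:=0$ elsewhere. Then*
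$$\mathbf E\,\Phi_H(\rho_{n+1})=e^\delta\,\mathbf E\,\Phi_{H*\mu}(\rho_n)-\mathbf E\Big[\varpi\Big(\sum_{i=1}^N\chi(y_i)-\chi\Big(\sum_{i=1}^Ny_i\Big)\Big)\Big]+O(m_n^{11/10}),$$
*uniformly in $H$. Here $0\le y_i\le\bar Az_i$, where the $z_i$ are independent copies of $z(\rho_n)$. The triple $(N,\varpi,\bar A)$ is independent of $(z_i)$, with $\varpi\ge0$, $\bar A\ge1$ and $\mathbf E(\varpi\bar A^{1+\eta})\le C$.*

We encode a strip $[a,L]$ by a sine weight, as is done for branching Brownian motion with absorption [5, 1]. Let $a=0$ or $a\ge1$, and let $W:=L-a$ be large. Define $k>0$ by
$$kW+\alpha_0+\alpha_1=\pi,\qquad \alpha_0:=\arctan\frac{k\tanh(\theta a)}\theta,\qquad\alpha_1:=\operatorname{arccot}\frac{1-\theta}k .$$
Then $k=\frac\pi{2\theta W}+O(W^{-2})$. Let $H=H_{a,L}$ be the odd $C^1$ function given by
$$H(\ell):=\begin{cases}\sin\alpha_0\,\sinh(\theta\ell)/\sinh(\theta a),&0\le\ell<a,\\ \sin(\alpha_0+k(\ell-a)),&a\le\ell\le L,\\ \sin\alpha_1\,e^{-(1-\theta)(\ell-L)},&\ell>L.\end{cases}$$
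The associated $\chi$ is linear on $[0,e^{-L}]$. For $\theta=1$ this means $H'(L)=0$, which is the reflecting condition.

Put $\bar\chi(y):=\min\{e^{-\theta a},\,y^\theta,\,e^{(1-\theta)L}y\}$. Inspecting the three pieces, we find for $0<y<1$
$$\frac cL\,\bar\chi(y)\le\frac{\chi(y)}{1-y}\le C\bar\chi(y),\qquad y|\chi'(y)|\le C\bar\chi(y).\tag{3.1}$$
Let $h_n:=\mathbf E\,\Phi_H(\rho_n)$. By (1.5),
$$\frac cL\,\mathbf E\,\bar\chi(z(\rho_n))\le h_n\le C\,\mathbf E\,\bar\chi(z(\rho_n)).\tag{3.2}$$
When $a=0$, it follows that
$$\frac cL\,m_n\min\{1,e^{\theta L}m_n\}\le h_n\le Cm_n,\qquad m_n\le CLh_n+e^{-\theta L}.\tag{3.3}$$
For the first inequality, restrict the expectation to $\{z^\theta\ge m_n/2\}$, which carries at least half of $m_n$.

The influence of side branches is measured by
$$s_n(L):=\mathbf E\big[\min\{1,e^Lz(\rho_n)\}^\eta\big]\le(e^{\theta L}m_n)^{\eta/\theta}.\tag{3.4}$$

**Proposition 3.2.** *Let $\Lambda_W:=\exp\{\delta-\kappa/(\theta W)^2\}$. For large $W$,*
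$$h_{n+1}\ge\big[\Lambda_W-CW^{-3}-CLs_n(L)\big]h_n-C\big(e^{-L/12}+m_n^{1/10}\big)m_n.\tag{3.5}$$
*If $a=0$, then also*
$$h_{n+1}\le\big[\Lambda_L+CL^{-3}\big]h_n+C\big(e^{-\theta L}+m_n^{11/10}\big).\tag{3.6}$$

*Proof.* Let $\hat\mu(k):=\int\cos(kx)\,\mu(dx)$. By (1.3), both $e^\delta\hat\mu(k)$ and $e^\delta(1-\sigma^2k^2/2)$ equal $\Lambda_W+O(W^{-3})$.

We begin with (3.6). The function $e^{(1-\theta)\ell}H(\ell)$ is nondecreasing on $[0,\infty)$, so $\chi(y)/y$ is nonincreasing. Hence $\chi$ is subadditive, and the interaction term in Lemma 3.1 can be dropped. Write $H(\ell)=\sin(k\ell)+D(\ell)$. Convolution with $\mu$ multiplies the sine by $\hat\mu(k)$. The function $D$ is bounded and vanishes on $[-L,L]$, so $|\Phi_D(\rho)|\le C(\operatorname{tr}\rho)^\epsilon e^{-\theta L}$. By (1.4), the same bound holds for $\Phi_{D*\mu}$. This proves (3.6).

For (3.5), note that $Q:=H''+k^2H$ is odd, and nonnegative on $(0,\infty)$. For $\ell\ge0$ and $0\le x\le\frac\pi{2k}$,
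$$H(\ell+x)+H(\ell-x)-2\cos(kx)H(\ell)=\int_{-x}^x\frac{\sin k(x-|t|)}k\,Q(\ell+t)\,dt\ge0 .$$
To see the sign, pair the points $\pm(\ell+t)$ and use that the kernel is nonincreasing in $|t|$.

For any $x\ge0$, we have $H(\ell+x)+H(\ell-x)\ge-2\min\{\ell,1\}$. This sum can be negative only if $x>L/6$, because $H$ is nondecreasing on $[0,L/3]$. Moreover $\cos u\,\mathbf 1_{\{|u|\le\pi/2\}}\ge1-u^2/2$ for all $u$. By symmetry of $\mu$ and (1.3),
$$H*\mu(\ell)\ge\Big(1-\frac{\sigma^2k^2}2\Big)H(\ell)-Ce^{-L/12}\min\{\ell,1\},\qquad\ell\ge0.$$
By (1.5), the last term costs at most $Ce^{-L/12}m_n$.

It remains to bound the interaction. It vanishes if $\sum_i y_i\le e^{-L}$. Otherwise the largest term, say $y_j$, exceeds $e^{-L}/C_0$. Since $\bar\chi(y)/y$ is nonincreasing, (3.1) gives
$$\Big|\sum_i\chi(y_i)-\chi\Big(\sum_iy_i\Big)\Big|\le C\sum_{i\ne j}\bar\chi(y_i)\le C\bar A^{1+\eta}\sum_{i\ne j}\bar\chi(z_i)\min\{1,e^Lz_j\}^\eta .$$
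Sum over $j$, and use independence and (3.2). The interaction term is at most $CLs_n(L)h_n$. $\square$

## 4. Proof of Theorem 1.2: upper bounds

Put $x_n:=-\log m_n$, $x^+:=x+\sqrt x$ and $b_\omega(x):=\omega^2\kappa x^{-2}-\delta$.

**Lemma 4.1.** *Fix $\omega>1$. The following hold for all sufficiently large $x$ and all $n,j\ge0$.*

(i) *If $x_n\le x$, then $x_{n+j}\le x+j\max\{b_\omega(x^+),0\}+C\log x$, provided the right side is at most $x^+$.*

(ii) *If $x_n\ge x$ and $b_{1/\omega}(x)>0$, then $x_{n+j}\ge x+\min\{j\,b_{1/\omega}(x),2\sqrt x\}-C\log x$.*

*Proof.* (i) We use induction on $j$, and may assume $x_{n+j}>x$. Let $n_1-1$ be the last time before $n+j$ at which the sequence is at most $x$. By Fact 1.4 and the induction hypothesis, $x_{n_1}\le x+C$, and $x<x_i\le x^++C$ for $n_1\le i\le n+j$.

Take $a=0$ and $\theta L=x-(5/\eta)\log x$. For these $i$, (3.4) gives $s_i(L)\le x^{-5}$, and (3.3) gives $h_i\ge e^{-2\sqrt x}m_i$. So (3.5) yields
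$$h_{i+1}\ge(\Lambda_L-Cx^{-3})h_i\ge e^{-b_\omega(x^+)}h_i .$$
We conclude by (3.3), which gives $h_{n_1}\ge x^{-C}e^{-x}$ and $h_{n+j}\le Cm_{n+j}$.

(ii) Take $a=0$ and $\theta L=x+2\sqrt x$. The bracket in (3.6) equals $e^{-b}$ with $b\ge b_{1/\omega}(x)+cx^{-2}$. As long as $h_i\le xe^{-x}$, (3.3) shows that $m_i^{11/10}\le e^{-\theta L}$. By induction,
$$h_{n+j}\le Ce^{-x-jb}+Cx^2e^{-\theta L}\le xe^{-x}\qquad\text{for all }j\ge0.$$
The last inequality of (3.3) completes the proof. $\square$

If $\delta>0$, then $b_2(x^+)<0$ for large $x$, and (i) shows that $(x_n)$ is bounded. This completes the proof of Theorem 1.1.

**Proposition 4.2.** *If $n\to\infty$ and $\nu\to\nu_c$, then $x_n\sim X_\delta(n)$.*

*Proof.* Note that $X_\delta(n)\to\infty$. Fix $\omega>1$ and a large $d_0$, and let $d_{i+1}:=d_i^+$.

The function $y:=\omega X_\delta$ solves $y'=\omega b_\omega(y)$. Let $t_i\le\infty$ be the time at which it reaches $d_i$. The time $t_0$ stays bounded as $\nu\to\nu_c$. We claim that $x_j\le d_i$ for all $j\le t_i-t_0$. This holds for $i=0$, as $x_0=0$.

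For the induction step we may assume $t_i<\infty$. Either $b_\omega(d_{i+1})\le0$, or
$$(t_{i+1}-t_i)\,b_\omega(d_{i+1})\le\sqrt{d_i}/\omega .$$
In both cases Lemma 4.1(i), started at time $\lfloor t_i-t_0\rfloor$, proves the claim for $i+1$, because $\sqrt{d_i}/\omega+C\log d_i\le\sqrt{d_i}$. Hence $x_n\le y(n+t_0)+\sqrt{y(n+t_0)}$. By concavity of $X_\delta$, this is $(\omega+o(1))X_\delta(n)$.

For the other bound, Section 2 provides $n_0$ such that $x_{n_0}>d_0$ under $\nu_c$. The law of $\rho_{n_0}$ is weakly continuous in $\nu$, so the same holds near $\nu_c$. Now let $y:=X_\delta/\omega$, which solves $y'=\omega^{-1}b_{1/\omega}(y)$, and define $t_i$ as before. If $t_{i+1}<\infty$, then
$$(t_{i+1}-t_i)\,b_{1/\omega}(d_i)\ge\omega\sqrt{d_i}.$$
By induction, Lemma 4.1(ii) gives $x_j\ge d_i$ for all $i\ge1$ and $j\ge n_0+t_i-t_0$. Thus $x_n\ge(\omega^{-1}-o(1))X_\delta(n)$. Let $\omega\downarrow1$. $\square$

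Write $X:=X_\delta(n)$. We obtain $\mathbf E(Z_n)\le Cm_n=e^{-(1+o(1))X}$. By Markov's inequality, $\mathbf P(Z_n\ge e^{-(1-\gamma)X/\theta})\to0$ for each $\gamma>0$. Since $\mathbf P(\mathscr S_n)$ is bounded below near $\nu_c$, both upper bounds in Theorem 1.2 follow.

## 5. Proof of Theorem 1.2: lower bounds

Fix $\gamma\in(0,\frac1{100})$ and put $\tau:=\lfloor X^{9/4}\rfloor$. By (1.1) and the assumption on $n^{2/3}\delta$,
$$X=O(n^{1/3}),\qquad \delta=O(X^{-2}),\qquad\delta\le\kappa X^{-2}.$$
So $\tau=o(n)$, and $m_j=e^{-(1+o(1))X}$ uniformly for $j\in[n-\tau,n]$.

We use (3.5) in the following form. Let $\gamma X\le W\le L\le3X$ and $j_0\in[n-\tau,n]$. Suppose that
$$h_{j_0}\ge e^{-X-\min\{L,X\}/14},\qquad s_j(L)\le X^{-4}\ \text{ for }j_0\le j<n.$$
Then
$$h_n\ge(1-o(1))\,\Lambda_W^{\,n-j_0}\,h_{j_0}=e^{O(X^{1/4})}h_{j_0}.\tag{5.1}$$
Indeed, as long as $h_j\ge e^{-\sqrt X}h_{j_0}$, all error terms in (3.5) are $O(X^{-3})h_j$, and $\tau X^{-3}\to0$.

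### 5.1 The typical value

Let $L:=(1+\gamma)X/\theta$. We claim that, for large $X$, there is $j\in[n-\tau,n]$ with $s_j(L)>X^{-4}$.

Suppose not. Then (5.1) for $H_{0,L}$, together with (3.3), gives
$$x_n-x_{n-\tau}\le\tau\Big[\frac\kappa{(1+\gamma)^2X^2}-\delta\Big]+O(\log X).$$
Now apply (3.6) with $(1+\frac\gamma2)X/\theta$ in place of $L$. Its additive errors are exponentially small compared with $h_j$, so
$$x_n-x_{n-\tau}\ge\tau\Big[\frac\kappa{(1+\gamma/2)^2X^2}-\delta\Big]-O(\log X).$$
These bounds are incompatible, since $\tau X^{-2}\gg\log X$. The claim follows.

Let $n_1$ be the last such $j$, and $j_0:=\min\{n_1+1,n\}$. By Jensen's inequality and Fact 1.4,
$$\mathbf E\min\{1,e^Lz(\rho_{j_0})\}\ge X^{-C}.$$
We carry this bound to time $n$ with the narrow strip $a:=L-\gamma X$. For this choice,
$$\min\{1,e^Ly\}\le e^{\theta L}\bar\chi(y)\le e^{\gamma X}\min\{1,e^Ly\}.$$
So $h_{j_0}\ge X^{-C}e^{-(1+\gamma)X}$, and (5.1) applies. By (3.2), $\mathbf E\min\{1,e^Lz(\rho_n)\}\ge e^{-2\gamma X}$. Therefore
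$$\mathbf P\big\{z(\rho_n)\ge e^{-(1/\theta+5\gamma)X}\big\}\ge e^{-3\gamma X}.\tag{5.2}$$

We now amplify this probability by branching, following McDiarmid [8]. Let $p_*$ be the survival probability of the tree under $\nu_c$, and fix $p\in(0,p_*)$. The function $F(u):=1-\mathbf E[(1-u)^N]$ is increasing and concave, and $F(p)>p$ under $\nu_c$. So there is $\beta>0$, independent of $\gamma$, such that near $\nu_c$
$$(1-\beta)F(u)\ge(1+\beta)\min\{u,p\},\qquad0\le u\le1.$$
By Fact 1.4, for all $t>0$ and all $i$,
$$\mathbf P\{z(\rho_{i+1})\ge c_\beta t\}\ge(1-\beta)F\big(\mathbf P\{z(\rho_i)\ge t\}\big).$$
Let $j:=\lceil3\gamma X/\log(1+\beta)\rceil=o(n)$. Since $X_\delta(n-j)\le X$, (5.2) also holds for $\rho_{n-j}$. After $j$ iterations,
$$\mathbf P\big\{z(\rho_n)\ge e^{-(1/\theta+C_\beta\gamma)X}\big\}\ge p .$$
This event is contained in $\mathscr S_n$, and $\limsup\mathbf P(\mathscr S_n)\le p_*$. Letting $\gamma\downarrow0$ and then $p\uparrow p_*$ proves the second assertion of Theorem 1.2.

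### 5.2 The mean

If $\theta=1$, the first assertion is Proposition 4.2. So let $\theta=\frac12$. We claim that $\mathbf E\,z(\rho_j)>e^{-(1+2\gamma)X}$ for some $j\in[n-\tau,n]$.

Suppose not. Put $a:=2\gamma X$, $W:=(2-\gamma)X$ and $L:=a+W$. Let $\tilde H$ be the odd function that vanishes on $[0,a]$ and equals $H_{0,W}(\ell-a)$ for $\ell\ge a$. With $k$ the frequency of $H_{0,W}$, we have for all real $\ell$
$$|\tilde H(\ell)-\sin k(\ell-a)|\le2\big(e^{(a-\ell)/2}+e^{(\ell-L)/2}\big).$$
Put $\mathcal E(G):=e^{a/2}z(G)+e^{-L/2}$. By (1.3) and the definition of $\tilde H$,
$$|\varphi_{\tilde H*\mu}-\hat\mu(k)\varphi_{\tilde H}|\le C\mathcal E,\qquad \frac cL\sqrt z-C\mathcal E\le\varphi_{\tilde H}\le C\sqrt z .$$
For $z\ge1/e$, the first bound holds simply because both functions are bounded.

By (1.5) and our supposition, $\mathbf E\,\mathcal E(P^*\rho_jP)\le Ce^{-(1+\gamma/2)X}$, which is exponentially smaller than $m_j$. The function $\chi$ associated with $\tilde H$ is subadditive, for the same reason as in (3.6). So Lemma 3.1 gives
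$$x_n-x_{n-\tau}\ge\tau\Big[\frac\kappa{(1-\gamma/2)^2X^2}-\delta\Big]-O(\log X).$$
On the other hand, since $\delta\le\kappa X^{-2}$, Lemma 4.1(i) with $x=x_{n-\tau}$ gives
$$x_n-x_{n-\tau}\le\tau\big[(\omega^2+o(1))\kappa X^{-2}-\delta\big]+O(\log X)$$
for every fixed $\omega>1$. Taking $\omega<(1-\gamma/2)^{-1}$ yields a contradiction.

Let $j_0$ be a time given by the claim, and take $H=H_{0,L}$ with $L:=30\gamma X$. Then $y\le\bar\chi(y)\le e^{L/2}y$ on $[0,1]$, and $s_j(L)$ is exponentially small by (3.4). So (5.1) applies, and
$$\mathbf E\,z(\rho_n)\ge ce^{-L/2}h_n\ge e^{-(1+17\gamma+o(1))X}.$$
Since $\gamma$ is arbitrary, Theorem 1.2 is proved. $\square$

## Appendix. Proofs of Lemmas 2.1 and 3.1

*Proof of Lemma 2.1.* By padding with zeros, scaling and the singular value decomposition, we may assume $f=\operatorname{diag}(\sqrt{a_i})$ with $\sum_i a_i=1$. Put $d_{ij}:=\sqrt{a_i}\,g_{jj}-\sqrt{a_j}\,g_{ii}$. Lagrange's identity gives
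$$J(f,g)=\Big(\sum_{i\ne j}|g_{ij}|^2+\sum_{i<j}|d_{ij}|^2\Big)^\theta .$$
For $t\ge0$, put
$$r_j:=\frac1{1+ta_j},\qquad b_j:=a_jr_j,\qquad\Pi:=\prod_jr_j,\qquad B=B_{ij}:=\sum_{l\ne i,j}b_l .$$
Writing $\|f\xi\|^{-2}=\int_0^\infty e^{-t\|f\xi\|^2}dt$, we get
$$\mathbf E\,J(f\xi,g\xi)=\int_0^\infty\Pi\;\mathbf E_t\|f\xi\wedge g\xi\|^{2\theta}\,dt,$$
where under $\mathbf E_t$ the $\xi_j$ are independent complex Gaussians of variances $r_j$. Distinct monomials in $\xi$ are orthogonal, so
$$\mathbf E_t\|f\xi\wedge g\xi\|^2=\sum_{i\ne j}|g_{ij}|^2\,r_j(2b_j+B)+\sum_{i<j}|d_{ij}|^2\,r_ir_j.\tag{A.1}$$
For the transposed term, $r_j(2b_j+B)$ becomes $r_i(2b_i+B)$. Differentiating $\Pi r_i^\alpha r_j^\beta$, with $\alpha,\beta\ge0$, gives
$$\int_0^\infty\Pi\,r_i^\alpha r_j^\beta\,\big[(1+\alpha)b_i+(1+\beta)b_j+B\big]\,dt=1.\tag{A.2}$$

*The case $\theta=1$.* In the sum of the two terms, the coefficients of $|g_{ij}|^2$ and $|d_{ij}|^2$ are
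$$\int\Pi\,[r_j(2b_j+B)+r_i(2b_i+B)]\,dt\qquad\text{and}\qquad2\int\Pi\,r_ir_j\,dt.$$
Both integrands dominate that of (A.2) with $\alpha=\beta=1$, and strictly so if $\operatorname{rank}f\ge2$.

*The case $\theta=\frac12$.* We first check that a vector $V$ of holomorphic quadratic forms in $\xi$ satisfies
$$\mathbf E\|V\|\ge\big(\tfrac12\mathbf E\|V\|^2\big)^{1/2}.\tag{A.3}$$
By Minkowski's inequality it suffices to treat a scalar form. By Takagi's factorization we may take $V=\sum_j c_j\xi_j^2$ with $c_j\ge0$ and $\sum_j c_j^2=1$, so that $\mathbf E|V|^2=2$. Now $\xi_j^2$ has the law of $\xi_j\sqrt{S_j}$, where $S_j$ is independent and $\mathbf E\,e^{-u/S_j}=e^{-\sqrt u}$. By concavity of the square root,
$$\mathbf E|V|=\mathbf E|\xi_1|\;\mathbf E\Big(\sum_j c_j^2S_j\Big)^{1/2}\ge\mathbf E|\xi_1|\;\mathbf E\sqrt{S_1}=1 .$$
This proves (A.3).

By (A.1), (A.3) and Minkowski's inequality, the right side of the lemma is at least
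$$\Big(\sum_{i\ne j}|g_{ij}|^2I_{ij}^2+\sum_{i<j}|d_{ij}|^2\tilde I_{ij}^2\Big)^{1/2},$$
where
$$I_{ij}:=\int\Pi\Big[\sqrt{r_j(b_j+B/2)}+\sqrt{r_i(b_i+B/2)}\Big]dt,\qquad \tilde I_{ij}:=\sqrt2\int\Pi\sqrt{r_ir_j}\,dt .$$

To bound $I_{ij}$, assume $a_i\le a_j$, so that $r_j\le r_i\le1$. Put $B_0:=1-a_i-a_j\ge B$. Average (A.2) for $(\alpha,\beta)=(0,\frac12)$ and $(\frac12,0)$, with weights $p$ and $1-p$. This gives
$$1\le\int\Pi\Big\{\Big[\Big(1+\frac p2\Big)b_j+p\sqrt{r_j}\,B\Big]+\sqrt{r_i}\Big[\frac{3-p}2\,b_i+(1-p)B\Big]\Big\}dt .$$
By Cauchy–Schwarz, the expression in braces is at most
$$\sqrt{k_1r_j(b_j+B/2)}+\sqrt{k_2r_i(b_i+B/2)},$$
where
$$k_1:=\Big(1+\frac p2\Big)^2a_j+2p^2B_0,\qquad k_2:=\frac{(3-p)^2}4\,a_i+2(1-p)^2B_0 .$$

- If $a_j\ge\frac35$, take $p=0$. Then $k_1=a_j$ and $k_2\le\frac94\cdot\frac25<1$.
- If $a_j<\frac35$, take $p=\frac13$. Then $k_1\le\frac{49}{36}\cdot\frac35+\frac29\cdot\frac25<1$ and $k_2=\frac89(2a_i+B_0)<1$.

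Thus $I_{ij}\ge1$, with strict inequality if $\operatorname{rank}f\ge2$.

To bound $\tilde I_{ij}$, write it as $\sqrt2\,\mathbf E(1/S)$, where
$$S:=a_i\Gamma+a_j\Gamma'+\sum_{l\ne i,j}a_l|\xi_l|^2$$
and $\Gamma,\Gamma'$ are independent Gamma$(\frac32)$ variables. Put $m:=a_i+a_j$. Jensen's inequality gives $\mathbf E(1/S)\ge(1+m/2)^{-1}$. The variable $U:=2/(\Gamma+\Gamma')$ satisfies $\mathbf EU=\mathbf E(U^2\Gamma)=1$ and $\mathbf EU^2=2$. Hence also $\mathbf E(1/S)\ge\mathbf E(2U-U^2S)=m$. The larger of these two bounds is at least $\sqrt3-1$, so $\tilde I_{ij}\ge\sqrt2(\sqrt3-1)>1$. $\square$

*Proof of Lemma 3.1.* Condition on $N$ and the inputs. For $N\le1$ there is neither interaction nor error, so let $N\ge2$. By (H1), we may assume $\rho^i=\lambda^i\operatorname{diag}(p^i_1,\dots,p^i_q)$, with $p_1^i=1\ge p^i_2=z_i\ge\cdots$.

For a multi-index $\mathbf j$, put $p_{\mathbf j}:=\prod_ip^i_{j_i}$ and $v_{\mathbf j}:=P^*K(e_{j_1}\otimes\cdots\otimes e_{j_N})$. Put $v:=P^*K\mathbf e$. Let $\mathscr I_i$ be the set of multi-indices that differ from $(1,\dots,1)$ exactly in place $i$. Define
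$$G:=\sum_{\mathbf j}p_{\mathbf j}v_{\mathbf j}v_{\mathbf j}^*,\qquad G_i:=vv^*+\sum_{\mathbf j\in\mathscr I_i}p_{\mathbf j}v_{\mathbf j}v_{\mathbf j}^*,\qquad y_i:=\sum_{\mathbf j\in\mathscr I_i}p_{\mathbf j}R(v,v_{\mathbf j}),$$
$$\varpi:=\|v\|^{2\epsilon},\qquad\bar A:=1+\sum_i\sum_{\mathbf j\in\mathscr I_i}R(v,v_{\mathbf j}),\qquad w:=\frac{\|K\|^2}{\|v\|^2}.$$
Then $y_i\le\bar Az_i$ and $\bar A\le Cw$.

*Moments.* For a linear form $l$ and a uniform unit vector $x\in\mathcal H$, we have $\mathbf E|l(x)|^{-3/2}=C\|l\|^{-3/2}$. Apply this in turn to each argument of $\langle x_0,K(x_1\otimes\cdots\otimes x_N)\rangle$. At each step, bound the norm below by the value at the corresponding vector of a maximizing tuple. With (H1), this gives $\mathbf E\,w^{3/4}\le C$.

If $\epsilon=1$, then $\varpi\bar A^{1+\eta}\le Cw^\eta$, which has bounded mean. If $\epsilon=0$, apply (1.2) to the odd function $\sinh((\frac12+\eta)x)$. For $\mathbf j\in\mathscr I_i$, this gives
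$$\mathbf E\,R(v,v_{\mathbf j})^{1+\eta}=\mathbf E\,R(v,v_{\mathbf j})^{-\eta}\le C\,\mathbf E\|v\wedge v_{\mathbf j}\|^{-2\eta}.$$
The right side is bounded by (H2). Indeed, $\|v\wedge v_{\mathbf j}\|$ is distributed as $\|K\mathbf e\wedge K\mathbf e^i\|$ times the modulus of an independent $2\times2$ minor of a Haar unitary, which has negative moments of all orders below $2$.

*Linearization.* Relabel so that $z_1\ge z_2\ge\cdots$, and put $y:=\sum_i y_i$ and
$$\Delta:=\varphi_H(G)-\varpi\chi(y)-\sum_i\big[\varphi_H(G_i)-\varpi\chi(y_i)\big].$$
The functions $\chi(u)$ and $\chi(u)/(1-u)$ on $[0,1]$ are bounded by $Cu^\theta$ and are Hölder of order $\theta$, uniformly in $H$. We bound $\Delta$ in two ways.

First, $0\le G-G_1\le Cz_2\|K\|^2$ and $\lambda_1(G_1)\ge\|v\|^2$. Hence $|z(G)-z(G_1)|\le Cz_2w$. Also $z(G_i)+y_i\le Cz_2w$ for $i\ge2$. Therefore
$$|\Delta|\le C(z_2w)^{1/2}.$$

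Second, in an orthonormal basis whose first vector is $v/\|v\|$,
$$\frac G{\|v\|^2}=\begin{pmatrix}1+O(z_1w)&O(z_1w)\\O(z_1w)&y+O(z_1^2w)\end{pmatrix}.$$
If $z_1w\le c$, then $\lambda_1(G)=\|v\|^2(1+O(z_1w))$ and $z(G)=y+O(z_1^2w^2)$. So
$$|\varphi_H(G)-\varpi\chi(y)|\le C\varpi(z_1w)^{2\theta}\le Cz_1^\epsilon\cdot z_1w .$$
If $z_1w>c$, each of the two terms on the left is at most $Cz_1^\epsilon$. The same estimates hold for each $G_i$, with $y_i$ in place of $y$. Hence
$$|\Delta|\le Cz_1^\epsilon(z_1w)^{3/4}.$$

Averaging both bounds over $K$ and $P$, we get
$$\mathbf E|\Delta|\le C\min\{z_2^{1/2},\,z_1^{\theta+1/4}\}\le Cz_1^\theta z_2^{1/10}.\tag{A.4}$$

*Conclusion.* Given the inputs, the mean of $\Phi_H(\tilde\rho)-\sum_i\Phi_H(M_i\rho^iM_i^*)$ is the mean of
$$\Big(\prod_j\lambda^j\Big)^\epsilon\varphi_H(G)-\sum_i(\lambda^i)^\epsilon\varphi_H(G_i).$$
If $\epsilon=1$, we have $1-\lambda^j\le qz_j$, $|\varphi_H(G_i)|\le Cz_i$ and $\varpi|\chi(y)-\sum_i\chi(y_i)|\le Cz_2$. So under both rules, the displayed expression equals
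$$\varpi\Big[\chi(y)-\sum_i\chi(y_i)\Big]+O(|\Delta|+z_1z_2).$$
Finally, average over the inputs and use (1.4). By (A.4), independence and Jensen's inequality, the total error is at most $C\,\mathbf E[z(\rho_n)^\theta]\,\mathbf E[z(\rho_n)^{1/10}]\le Cm_n^{11/10}$. $\square$
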